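# Non-reflection in $\mathcal P_\kappa\lambda$ from strong compactness alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Torres showed that $\kappa$ can be strongly compact while $\mathcal P_\kappa\lambda$ fails to be $2$-stationary for every $\lambda>\kappa$. They assume GCH, that $\kappa$ is supercompact, and that there is no measurable cardinal above $\kappa$. We obtain the same conclusion for any strongly compact $\kappa$ with $2^\kappa=\kappa^+$. For an arbitrary strongly compact $\kappa$ we obtain it for all $\lambda\ge 2^\kappa$, which gives an equiconsistency. We also control the first $\lambda$ at which $2$-stationarity fails, and we construct a model with a proper class of strongly compact cardinals in which no $\mathcal P_\kappa\lambda$ with $\kappa<\lambda$ is $2$-stationary.

## 1. Introduction

Let $\kappa$ be weakly inaccessible and let $A\supseteq\kappa$. A set $S\subseteq\mathcal P_\kappa A$ is *$0$-stationary* if it is unbounded. For $n>0$, it is *$n$-stationary* if for every $m<n$ and every $m$-stationary $T\subseteq \mathcal P_\kappa A$ there is $x\in S$ such that $\mu=x\cap\kappa$ is weakly inaccessible and $T\cap\mathcal P_\mu x$ is $m$-stationary in $\mathcal P_\mu x$.

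Cody, Lambie-Hanson and Zhang [CLZ] and Torres [T] showed that if $\kappa$ is supercompact, then $\mathcal P_\kappa\lambda$ is $n$-stationary for all $n$ and all $\lambda\geq\kappa$. To our knowledge, the best previous result on strong compactness is the following.

**Theorem (Sakai–Torres [ST]).** *Assume GCH, that $\kappa$ is supercompact, and that there is no measurable cardinal above $\kappa$. Then in some forcing extension $\kappa$ is strongly compact and $\mathcal P_\kappa\lambda$ is not $2$-stationary for any $\lambda>\kappa$.*

Their non-reflecting set is $\{x\in\mathcal P_\kappa\kappa^+:\operatorname{ot}(x)=(x\cap\kappa)^+\}$. It is $1$-stationary because $\kappa$ is supercompact in the ground model. Krueger [Kr] showed that strong compactness does not even make this set stationary. We instead add the non-reflecting set generically.

**Theorem 1.** *Let $\kappa$ be strongly compact. Let $\gamma\ge\kappa$ be a cardinal such that $\kappa$ is $\gamma$-supercompact, and put $\lambda=2^{\gamma^{<\kappa}}$. There is a $\kappa^+$-c.c. poset of size $\lambda$ which forces the following.*

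1. *$\kappa$ is strongly compact and $\gamma$-supercompact.*
2. *There is a $1$-stationary $S\subseteq\mathcal P_\kappa\lambda$ such that $S\cap\mathcal P_\mu Y$ is nonstationary in $\mathcal P_\mu Y$ whenever $\mu\le\kappa$ is regular uncountable, $Y\subseteq\lambda$, $|Y|\ge\mu$ and $(\mu,Y)\ne(\kappa,\lambda)$.*
3. *$\mathcal P_\kappa\lambda'$ is not $2$-stationary for any $\lambda'\ge\lambda$.*

Every measurable $\kappa$ is $\kappa$-supercompact. So the case $\gamma=\kappa$, $\lambda=2^\kappa$ assumes nothing beyond strong compactness.

**Corollary 2.**

(a) *The conclusion of the Sakai–Torres theorem holds for every strongly compact $\kappa$ with $2^\kappa=\kappa^+$. It also holds for every supercompact $\kappa$.*

(b) *Over ZFC, "there is a strongly compact cardinal" is equiconsistent with "there is a strongly compact $\kappa$ such that $\mathcal P_\kappa\lambda$ is not $2$-stationary for any $\lambda\ge2^\kappa$".*

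*Proof.* Take $\gamma=\kappa$. The forcing preserves $\kappa^+$ and $2^\kappa$. If $\kappa$ is supercompact, first arrange $2^\kappa=\kappa^+$ by the Laver preparation [L] followed by $\mathrm{Add}(\kappa^+,1)$. ∎

The next theorem strengthens the conclusion from one cardinal to all cardinals. The restriction $\kappa<\lambda$ is necessary, since $\mathcal P_\kappa\kappa$ is $2$-stationary for measurable $\kappa$.

**Theorem 3.** *If ZFC is consistent with a proper class of supercompact cardinals, then it is consistent that GCH holds, there is a proper class of strongly compact cardinals, and there are no cardinals $\kappa<\lambda$ for which $\mathcal P_\kappa\lambda$ is $2$-stationary.*

We also prove a ZFC restriction. It answers [ST, Question 4.13] positively for Mahlo $\kappa$.

**Theorem 4.** *If $\kappa$ is Mahlo and $\mathcal P_\kappa\lambda$ is $2$-stationary, then so is $\mathcal P_\kappa(\lambda^{<\kappa})$. In particular, if $\operatorname{cf}\lambda<\kappa$, then so is $\mathcal P_\kappa\lambda^+$.*

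Theorems 1 and 4 determine which successor cardinals can be the first point of failure. Assume GCH, let $\kappa$ be supercompact, and let $\gamma\geq\kappa$ be a cardinal. If $\operatorname{cf}\gamma\ge\kappa$, Theorem 1 gives an extension with the same cardinals above $\kappa$ in which:

- $\kappa$ is strongly compact;
- $\mathcal P_\kappa\lambda$ is $n$-stationary for all $n$ when $\kappa\le\lambda\le\gamma$;
- $\mathcal P_\kappa\lambda$ is not $2$-stationary when $\lambda>\gamma$.

If $\operatorname{cf}\gamma<\kappa$, this pattern is impossible by Theorem 4.

We do not settle the range $\kappa<\lambda<2^\kappa$ for an arbitrary strongly compact $\kappa$ with $2^\kappa>\kappa^+$.

**Method and credits.** We use Woodin's fast function and Menas's method [M1] for recovering an ultrafilter from a generic lift, both as in Hamkins [H1]. Pulling a generic object back along a left inverse of the embedding is Usuba's idea for Cohen forcing [ADU, Theorem 3.1]. Composing with a Mitchell-minimal measure comes from an argument of Magidor (see [C, §22]). The new ingredients are the poset of §3 and the master condition of §4. The pull-back is restricted so that a reflection point at level $\kappa$ would produce a measure that the target model does not have.

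## 2. Preliminaries

Given $g:\mathcal P_\kappa A\to\mathcal P_\kappa A$, call $x\in\mathcal P_\kappa A$ *$g$-closed* if $\nu=x\cap\kappa$ is inaccessible and $g[\mathcal P_\nu x]\subseteq\mathcal P_\nu x$. A set is *strongly stationary* if it has a $g$-closed element for every $g$. We use the following results of [CLZ, T, ST]; see [ST, §3 and Proposition 4.8].

* **(F1)** Every $1$-stationary subset of $\mathcal P_\kappa A$ is stationary, and if one exists then $\kappa$ is weakly Mahlo. For Mahlo $\kappa$, the $1$-stationary sets are exactly the strongly stationary sets.
* **(F2)** If $\kappa$ is $\lambda$-supercompact, then $\mathcal P_\kappa\lambda$ is $n$-stationary for all $n$.
* **(F3)** If $\kappa$ is Mahlo, $\kappa\le\lambda<\lambda'$, and $\mathcal P_\kappa\lambda'$ is $2$-stationary, then so is $\mathcal P_\kappa\lambda$.

For Mahlo $\kappa$, let $\mathrm{NR}(\kappa,\lambda)$ be the statement that there is a strongly stationary $S\subseteq\mathcal P_\kappa\lambda$ such that $S\cap\mathcal P_{x\cap\kappa}x$ is nonstationary whenever $x\in\mathcal P_\kappa\lambda$ and $x\cap\kappa$ is a regular uncountable cardinal. By (F1) and (F3),
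$$\mathrm{NR}(\kappa,\lambda)\ \Longrightarrow\ \mathcal P_\kappa\lambda'\text{ is not $2$-stationary for any }\lambda'\ge\lambda.\tag{$*$}$$

A poset is *$\rho$-directed closed* if directed sets of size $<\rho$ have lower bounds. It is *$\rho$-strategically closed* (respectively *${\le}\rho$-strategically closed*) if the player moving at even and limit stages wins the descending-sequence game of length $\rho$ (respectively $\rho+1$). Easton iterations take direct limits at inaccessible stages and inverse limits elsewhere. We use their standard factorization properties and the standard lifting criterion [C], together with the following facts.

* **(F4)** (Easton's lemma.) Suppose that $|\mathbb P|\le\rho$ and $\mathbb R$ adds no $\rho$-sequences of ordinals, or that $\mathbb P$ is $\rho^+$-c.c. and $\mathbb R$ is $\rho^+$-closed. Then $\mathbb R$ adds no $\rho$-sequences of ordinals over $V^{\mathbb P}$.
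* **(F5)** If ${}^\kappa M\subseteq M$ and $G$ is $V$-generic for a $\kappa^+$-c.c. poset belonging to $M$, then $M[G]$ is closed under $\kappa$-sequences in $V[G]$.
* **(F6)** (Hamkins [H2, Lemma 13].) Let $M^*$ be an extension of $M$ by a nontrivial poset of size $\le\rho$ followed by a ${\le}\rho$-strategically closed poset. Then $M\subseteq M^*$ has the $\rho^+$-approximation property.

The *$\eta$-approximation property* says the following: if $A\in M^*$, $A\subseteq M$, and $A\cap a\in M$ for all $a\in M$ with $|a|^M<\eta$, then $A\in M$.

## 3. Adding a non-reflecting set with small conditions

Let $\kappa$ be inaccessible, let $\delta<\kappa$ be an infinite cardinal, and let $X$ be a set of ordinals.

**Definition 3.1.** A condition in $\mathbb Q_\delta(\kappa,X)$ is a triple $p=(d,c,S)$, where $d\in\mathcal P_\kappa X$, the function $c$ maps the nonempty, at most countable subsets of $d$ into $\kappa$, and $S\subseteq\mathcal P(d)$. We require:

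* **(Q1)** If $x\in S$, then $|x|>\delta$, and $c(z)<|x|$ for all $z\in\operatorname{dom}c$ with $z\subseteq x$.
* **(Q2)** If $x\in S$ and $\zeta\in d\setminus x$, then $c(\{\xi,\zeta\})\ge|x|$ for some $\xi\in x$.
* **(Q3)** If $\mu$ is regular uncountable, $y\subseteq d$ and $|y|\ge\mu$, then $S\cap\mathcal P_\mu y$ is nonstationary in $\mathcal P_\mu y$.

For $e\subseteq d$, restricting $c$ and $S$ to subsets of $e$ gives a condition $p{\restriction}e$. Put $q\le p$ if $d_p\subseteq d_q$ and $q{\restriction}d_p=p$.

Let $D$ be a nonempty set of fewer than $\kappa$ conditions, any two of which agree on the intersection of their domains. An *amalgam* of $D$ is a triple $(d,c,S)$ obtained as follows. Put $d=\bigcup_{p\in D}d_p$ and $S=\bigcup_{p\in D}S_p$. Let $c$ extend every $c_p$, and give all remaining nonempty countable subsets of $d$ one fixed value in $[|d|,\kappa)$. A descending sequence is *continuous* if each term at a limit position is an amalgam of the earlier terms.

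**Lemma 3.2.** *Every amalgam of $D$ is a condition below all members of $D$ in each of these cases:*

1. *$D=\{p,q\}$;*
2. *$D$ is directed and $|D|\le\delta$;*
3. *$D$ is a continuous descending sequence $\langle p_i:i<\ell\rangle$, with $\ell<\kappa$ a limit ordinal.*

*Proof.* The agreement assumption gives $S\cap\mathcal P(d_p)=S_p$ for $p\in D$. So we need only check (Q1)–(Q3), and (Q1) is immediate.

In cases 2 and 3, each instance of (Q2) lies inside one member of $D$. In case 1 we may assume $x\in S_p$ and $\zeta\in d_q\setminus d_p$. If $x\subseteq d_q$, then $x\in S_q$ and we use (Q2) for $q$. Otherwise take $\xi\in x\setminus d_q$. Then $c(\{\xi,\zeta\})\ge|d|\ge|x|$.

For (Q3), fix $\mu$ and $y$. We may assume $y\not\subseteq d_p$ for all $p\in D$. We may also assume $\mu>\delta$, since otherwise $S\cap\mathcal P_\mu y=\emptyset$. In cases 1 and 2, and in case 3 when $\operatorname{cf}\ell<\mu$, there is $z\in\mathcal P_\mu y$ contained in no $d_p$. No member of $S$ includes $z$, so $S\cap\mathcal P_\mu y$ is not even unbounded.

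There remains case 3 with $\operatorname{cf}\ell\ge\mu$. Write $p_i=(d_i,c_i,S_i)$. For $\xi\in y$, let $r(\xi)$ be the least $i$ with $\xi\in d_i$. Since $r[y]$ is cofinal in $\ell$, the nonempty $x\in\mathcal P_\mu y$ for which $r[x]$ has no maximum form a club. For such an $x$, the ordinal $i=\sup r[x]$ is a limit below $\ell$. We have $x\subseteq d_i$, and $x\not\subseteq d_k$ for $k<i$. Hence $x\notin\bigcup_{k<i}S_k=S_i=S\cap\mathcal P(d_i)$, so $x\notin S$. ∎

**Lemma 3.3.** *$\mathbb Q_\delta(\kappa,X)$ is $\delta^+$-directed closed, $\kappa$-strategically closed and $\kappa^+$-c.c. It has size at most $(|X|+\kappa)^{<\kappa}$. For each $e\in\mathcal P_\kappa X$, the conditions $p$ with $e\subseteq d_p$ are dense.*

*Proof.* Directed closure is case 2 of Lemma 3.2. By case 3, playing amalgams at limit stages is a winning strategy. There are at most $\kappa$ conditions with a given domain. This gives the size bound, and with the $\Delta$-system lemma and case 1 it gives the chain condition. For density, amalgamate $p$ with $(e\setminus d_p,0,\emptyset)$. ∎

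For a generic $H$, put $c_H=\bigcup_{p\in H}c_p$ and $S_H=\bigcup_{p\in H}S_p$. The triple $(X,c_H,S_H)$ satisfies (Q1) and (Q2). Its restriction to $d_p$ is $p$ for every $p\in H$.

**Lemma 3.4.** *Suppose $\kappa\subseteq X$. The following hold in $V[H]$.*

(a) *If $\kappa$ is Mahlo in $V$, then $S_H$ is strongly stationary in $\mathcal P_\kappa X$.*

(b) *If $\mu\le\kappa$ is regular uncountable, $Y\subseteq X$, $|Y|\ge\mu$ and $(\mu,Y)\ne(\kappa,X)$, then $S_H\cap\mathcal P_\mu Y$ is nonstationary in $\mathcal P_\mu Y$.*

*Proof.* The forcing adds no sequences of ordinals of length $<\kappa$.

(a) Let $p$ force $\dot g:\mathcal P_\kappa X\to\mathcal P_\kappa X$. Build a continuous descending sequence $p_i=(d_i,c_i,S_i)$, $i<\kappa$, below $p$. Arrange that $p_{i+1}$ decides $\dot g{\restriction}\mathcal P(d_i)$, that $d_{i+1}$ includes all the decided values, and that $i\in d_{i+1}$. Choose an inaccessible $\nu\in(\delta,\kappa)$ such that $|d_i|<\nu$, $d_i\cap\kappa\subseteq\nu$ and $\operatorname{ran}c_i\subseteq\nu$ for all $i<\nu$.

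Put $x=d_\nu$. Then $|x|=x\cap\kappa=\nu$, and every member of $\mathcal P_\nu x$ is contained in some $d_i$ with $i<\nu$. Consider $q=(x,c_\nu,S_\nu\cup\{x\})$. For the new member $x$, (Q1) holds by the choice of $\nu$, and (Q2) is vacuous. Clause (Q3) is unaffected, because $x\notin\mathcal P_\mu y$ when $\mu\le|y|\le\nu$. So $q$ is a condition. It extends each $p_i$ with $i<\nu$, and it forces that $x$ is a $\dot g$-closed member of $S_H$.

(b) If $|Y|<\kappa$, then $Y\in V$ and $Y\subseteq d_p$ for some $p\in H$. Apply (Q3).

Suppose $\mu<\kappa\le|Y|$. Let $p_0$ be any condition forcing $\dot Y\subseteq X$ and $|\dot Y|\ge\kappa$. Choose $p_{n+1}\le p_n$ and $\xi_n\in d_{p_{n+1}}\setminus d_{p_n}$ with $p_{n+1}\Vdash\xi_n\in\dot Y$. The set $z=\{\xi_n:n<\omega\}$ lies in no $d_{p_n}$, so some amalgam of the $p_n$ gives $z$ a value $\ge\mu$. By density, $Y$ has a countable subset $z$ with $c_H(z)\ge\mu$. By (Q1), no member of $S_H\cap\mathcal P_\mu Y$ includes $z$.

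Finally suppose $\mu=\kappa$, and take $\zeta\in X\setminus Y$. Since $\kappa$ is inaccessible, the set
$$\{x\in\mathcal P_\kappa Y: c_H(\{\xi,\zeta\})<|x|\text{ for all }\xi\in x\}$$
is club in $\mathcal P_\kappa Y$. By (Q2) it is disjoint from $S_H$. ∎

## 4. The master condition

In this section $\kappa$ is strongly compact and $\gamma$-supercompact, and $Z=(\mathcal P_\kappa\gamma)^V$.

### The embedding

Fix a normal fine measure $U$ on $Z$ whose ultrapower $j_0:V\to N$ has the least possible value of $\kappa_1=j_0(\kappa)$. The model $N$ is closed under $|Z|$-sequences [Ka, 22.11]. Put
$$\Lambda=(2^{|Z|})^N<\kappa_1 .$$
In $V$ we have $|\Lambda|=2^{\gamma^{<\kappa}}$.

The cardinal $\kappa$ is not $\gamma$-supercompact in $N$. Indeed, a witnessing measure $U'\in N$ would also be normal and fine in $V$, and would satisfy $j_{U'}(\kappa)<(\Lambda^+)^N<\kappa_1$.

Let $\mathcal H$ be the set of functions $h:Z\to\gamma$ such that either the range of $h$ is a bounded subset of $\kappa$, or $h(z)\in z$ for all nonempty $z$. Fix an enumeration $\langle h_\alpha:\alpha<\Lambda\rangle\in N$ of $\mathcal H$. Each $h_\alpha$ has a unique fibre $t_\alpha\in U$.

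None of this depends on the next choice. Take a cardinal $\theta\ge\Lambda$ and a fine $\kappa$-complete ultrafilter $W$ on $\mathcal P_\kappa\theta$. Let $j_1:N\to M$ be the ultrapower of $N$ by $j_0(W)$. Put $s=[\mathrm{id}]_{j_0(W)}$ and $j=j_1\circ j_0$. Then:

* $\operatorname{crit}j=\kappa$, $\ j[\theta]\subseteq s\subseteq j(\theta)$, and $|s|^M<j(\kappa)$;
* $M$ is closed under $\kappa_1$-sequences in $N$, and hence under $|Z|$-sequences in $V$;
* $V_{\kappa_1}^M=V_{\kappa_1}^N$, so $\langle h_\alpha:\alpha<\Lambda\rangle\in M$ and $\kappa$ is not $\gamma$-supercompact in $M$.

### Linked sets

There are functions $\pi,t\in M$ with domain $j(\Lambda)$ such that
$$\pi(j(\alpha))=\alpha\quad\text{and}\quad t(j(\alpha))=t_\alpha\qquad(\alpha<\Lambda).$$
To see this, choose functions $g_\alpha$ with $[g_\alpha]_U=(\alpha,t_\alpha)$, and let $e=[z\mapsto\langle g_\alpha(z):\alpha<\Lambda\rangle]_U$. Then $e(j_0(\alpha))=(\alpha,t_\alpha)$, and $j_1$ fixes this pair. Let $\pi$ and $t$ be the two coordinates of $j_1(e)$.

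In $M$, let $d^*$ be the set of $\xi\in s\cap j(\Lambda)$ such that $\pi(\xi)\in\Lambda$ and $t(\xi)$ is a fibre of $h_{\pi(\xi)}$ that is unbounded in $Z$. Call $y\subseteq d^*$ *linked* if for all distinct $\xi,\zeta\in y$,
$$\pi(\xi)\ne\pi(\zeta)\quad\text{and}\quad t(\xi)\cap t(\zeta)\text{ is unbounded in }Z.$$
Since $U$ is a fine filter, $j[\Lambda]$ is a linked subset of $d^*$. It projects onto $\Lambda$. The next lemma shows that no linked set in a suitable extension of $M$ does so.

**Lemma 4.1.** *Suppose $M\subseteq M^*$ has the $\eta$-approximation property for some $\eta<\kappa$. If $y\in M^*$ is linked, then $\pi[y]\ne\Lambda$.*

*Proof.* Suppose $\pi[y]=\Lambda$, and put $U^*=\{t(\xi):\xi\in y\}\in M^*$. Every $h\in\mathcal H$ has a fibre in $U^*$, and any two members of $U^*$ have unbounded intersection.

Let $a\in M$ be a family of fewer than $\kappa$ subsets of $Z$. Partition $Z$ according to membership in the sets of $a$. There are fewer than $\kappa$ pieces, so they are the fibres of a member of $\mathcal H$. Thus some piece $B$ lies in $U^*$. We claim that
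$$U^*\cap a=\{A\in a:B\subseteq A\}.\tag{$\dagger$}$$
If $A\in a$ and $B\not\subseteq A$, then $A\cap B=\emptyset$, so $A\notin U^*$. If $B\subseteq A$, then $Z\setminus A\notin U^*$. The characteristic function of $A$ has a fibre in $U^*$, so $A\in U^*$.

By $(\dagger)$ and approximation, $U^*\in M$. Since $a$ was arbitrary, $(\dagger)$ also shows that $U^*$ is a $\kappa$-complete ultrafilter on $Z$. It is fine because its members are unbounded. It is normal because every choice function has a fibre in it. So $\kappa$ is $\gamma$-supercompact in $M$, a contradiction. ∎

### Lifting

Let $G$ be $V$-generic for a poset in $H(\kappa^+)$ that preserves the inaccessibility of $\kappa$. Let $H$ be $V[G]$-generic for $\mathbb Q=\mathbb Q_\delta(\kappa,\Lambda)^{V[G]}$, where $\delta<\kappa$. By (F5), $M[G]$ computes the same poset $\mathbb Q$. So $H$ is generic over $M[G]$, and Lemma 3.4(b) holds in $M[G][H]$.

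**Lemma 4.2.** *Suppose that in some generic extension of $V[G][H]$ the embedding $j$ lifts to $j:V[G]\to M^*=M[j(G)]$, where:*

* **(L1)** *$M[G][H]\subseteq M^*$, and these models have the same $\Lambda$-sequences of ordinals;*
* **(L2)** *every subset of $s$ in $M^*$ belongs to $V[G][H]$;*
* **(L3)** *$M\subseteq M^*$ has the $\eta$-approximation property for some $\eta<\kappa$.*

*Let $\tau\ge\gamma$ be a cardinal with $2^{\tau^{<\kappa}}\le\theta$ in $V[G][H]$. Then $\kappa$ is $\tau$-strongly compact and $\gamma$-supercompact in $V[G][H]$.*

*Proof.* In $M^*$ define $q^*=(d^*,c^*,S^*)$ by
$$c^*(z)=\begin{cases}c_H(\pi[z])&\text{if $z$ is linked,}\\ \kappa&\text{otherwise,}\end{cases}\qquad S^*=\{x\subseteq d^*: x\text{ is linked and }\pi[x]\in S_H\}.$$
We check in $M^*$ that $q^*\in j(\mathbb Q)$. We have $|d^*|<j(\kappa)$, and all values of $c^*$ are below $j(\kappa)$. Since $\pi$ is injective on linked sets, each $x\in S^*$ has $|x|=|\pi[x]|<\kappa$. So (Q1) follows from (Q1) for $S_H$.

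For (Q2), let $x\in S^*$ and $\zeta\in d^*\setminus x$. If $x\cup\{\zeta\}$ is not linked, then $c^*(\{\xi,\zeta\})=\kappa$ for some $\xi\in x$. If it is linked, then $\pi(\zeta)\notin\pi[x]$, and (Q2) for $S_H$ applies.

For (Q3), let $\mu$ be regular uncountable, and let $y\subseteq d^*$ with $|y|\ge\mu$. There are three cases.

* If $\mu>\kappa$, the members of $\mathcal P_\mu y$ of size $\ge\kappa$ form a club disjoint from $S^*$.
* If $y$ is not linked, it contains a pair that is not linked. No member of $S^*$ includes that pair.
* Suppose $\mu\le\kappa$ and $y$ is linked. Put $Y=\pi[y]$. Then $Y\in M[G][H]$ by (L1), and $Y\ne\Lambda$ by (L3) and Lemma 4.1. By Lemma 3.4(b), $S_H\cap\mathcal P_\mu Y$ is nonstationary in $M[G][H]$. By (L1) it remains so in $M^*$. The bijection $\pi{\restriction}y$ carries $S^*\cap\mathcal P_\mu y$ onto this set.

Thus $q^*$ is a condition.

Let $p\in H$. Since $d_p$, $c_p$ and $S_p$ have size $<\kappa$, the condition $j(p)$ is the copy of $p$ on $j[d_p]$ induced by $j$. The set $j[d_p]$ is linked, and $\pi$ inverts $j$ on it. Hence $q^*{\restriction}j[d_p]=j(p)$, that is, $q^*\le j(p)$.

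Force further with $j(\mathbb Q)$ below $q^*$ to obtain $H^*$, and lift to $j:V[G][H]\to M^*[H^*]$. The poset $j(\mathbb Q)$ is $j(\kappa)$-strategically closed in $M^*$, so it adds no subsets of $s$.

Let $I\in V[G][H]$ have $2^{|I|}\le\theta$, and let $b\in j(I)$. Enumerate $\mathcal P(I)$ in $V[G][H]$ as $\vec A=\langle A_\alpha:\alpha<\theta\rangle$. By (L2), the set $B=\{\xi\in s:b\in j(\vec A)_\xi\}$ belongs to $V[G][H]$. Since $j{\restriction}\theta\in V$, the $\kappa$-complete ultrafilter
$$\{A\subseteq I:b\in j(A)\}=\{A_\alpha:j(\alpha)\in B\}$$
also belongs to $V[G][H]$. For $I=\mathcal P_\kappa\tau$ and $b=s\cap j(\tau)$ it is fine. For $I=\mathcal P_\kappa\gamma$ and $b=j[\gamma]\in M$ it is normal and fine. ∎

## 5. Proof of Theorem 1

Fix $U$ and $\Lambda$ as in §4. Write ordinals as Gödel pairs $\beta=\langle\beta_0,\beta_1\rangle$, so that $\beta_0,\beta_1\le\beta$. The preparation has three steps.

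First add a Cohen real $r$.

Next force with Woodin's fast function poset $\mathbb F$ as defined in $V[r]$. Its conditions are the partial functions $p$ from the inaccessibles below $\kappa$ into $\kappa$ such that $|p|<\kappa$, and $p[\mu]\subseteq\mu$ and $|p{\restriction}\mu|<\mu$ for all $\mu\in\operatorname{dom}p$. They are ordered by extension. We use these facts from [H1, §1]:

* $\mathbb F$ is countably closed, has size $\kappa$, and preserves inaccessible cardinals and the strong compactness of $\kappa$.
* Below $\{(\mu,\beta)\}$ with $\beta\ge\mu$, the poset $\mathbb F$ is the product of the fast function poset at $\mu$ and a $|\beta|^+$-closed poset.

Let $f$ be the generic function.

Finally, in $V[r][f]$ let $\mathbb P$ be the following Easton iteration of length $\kappa$. At stage $\mu$ it forces with $\mathbb Q_\omega(\mu,f(\mu)_0)$ if $\mu\in\operatorname{dom}f$ and $\mu$ is inaccessible at that stage. All other stages are trivial. The iterands have size $<\kappa$ and increasing strategic closure, and $\kappa$ is Mahlo. So $\mathbb P$ has size $\kappa$, is $\kappa$-c.c., and keeps $\kappa$ Mahlo. It is also countably closed.

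Let $G'$ be generic for $\mathbb P$ and put $G=r*f*G'$. The whole preparation has a dense subset of size $\kappa$, so we regard it as a member of $H(\kappa^+)$.

Let $H$ be $V[G]$-generic for $\mathbb Q=\mathbb Q_\omega(\kappa,\Lambda)$. By Lemma 3.3 the total forcing is $\kappa^+$-c.c. and has a dense subset of size $|\Lambda|=\lambda$. Transfer $S_H$ to $\mathcal P_\kappa\lambda$ by a bijection $\Lambda\to\lambda$ that fixes $\kappa$ pointwise. Then Lemma 3.4 and (F1) give clause 2, and $(*)$ gives clause 3.

For clause 1, take $\theta$ arbitrarily large, and let $j:V\to M$ and $s$ be as in §4. It suffices to verify the hypotheses of Lemma 4.2. Put $\beta=\langle\Lambda,|s|^M\rangle<j(\kappa)$.

The embedding lifts to $j:V[r]\to M[r]$. Below $\{(\kappa,\beta)\}$ we have $j(\mathbb F)\cong\mathbb F\times\mathbb F_{\rm tail}$, where $\mathbb F_{\rm tail}$ is $|\beta|^+$-closed in $M[r]$. Force with $\mathbb F_{\rm tail}$ over $V[G][H]$, and lift to
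$$j:V[r][f]\to M'=M[r][f^*],\qquad f^*=f\cup\{(\kappa,\beta)\}\cup f_{\rm tail}.$$
In $M[r]$, the poset $\mathbb F*\dot{\mathbb P}*\dot{\mathbb Q}$ has a dense subset of size $\Lambda\le\beta$. By (F4), $f_{\rm tail}$ adds no $\beta$-sequences of ordinals over any of $M[r][f]$, $M[G]$ and $M[G][H]$.

Since $f^*{\restriction}\kappa=f$ and $f^*(\kappa)_0=\Lambda$, it follows that $j(\mathbb P)$ begins with $\mathbb P*\dot{\mathbb Q}$. By the product lemma, $G'*H$ is $M'$-generic for this initial segment. The domain of $f^*$ misses $(\kappa,\beta]$, so the rest of $j(\mathbb P)$ is ${\le}|\beta|$-strategically closed in $M'[G'][H]$. Force to add a generic $G_{\rm tail}$ for it. Conditions in $\mathbb P$ have bounded support, so $j$ lifts to
$$j:V[G]\to M^*=M'[G'][H][G_{\rm tail}].$$

The models $M^*$ and $M[G][H]$ have the same $\beta$-sequences of ordinals. This gives (L1) and (L2). Also, $M^*$ arises from $M$ by adding a Cohen real and then forcing with a countably closed poset. So (F6) gives (L3), and Lemma 4.2 completes the proof. ∎

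## 6. Proof of Theorem 3

Write $\mathrm{NR}(\mu)$ for $\mathrm{NR}(\mu,\mu^+)$. Over a model of GCH, call a poset *mild* if it preserves cofinalities and GCH.

**Lemma 6.1.** *If $\mathrm{NR}(\mu)$ holds and $|\mathbb R|<\mu$, then $\mathbb R$ forces $\mathrm{NR}(\mu)$.*

*Proof.* Let $S$ be a witness. We may assume that $x\cap\mu$ is an inaccessible cardinal above $|\mathbb R|$ for all $x\in S$.

Let $\dot g$ name a function from $\mathcal P_\mu\mu^+$ to itself. For $z\in\mathcal P_\mu\mu^+$, let $g'(z)$ be the set of ordinals that some condition forces into $\dot g(\dot w)$, for some nice name $\dot w$ for a subset of $z$. Then $|g'(z)|<\mu$. Take a $g'$-closed $x\in S$. In the extension, every member of $\mathcal P_{x\cap\mu}x$ is covered by a ground-model member of $\mathcal P_{x\cap\mu}x$. So $x$ is forced to be $\dot g$-closed, and $S$ remains strongly stationary.

Now let $R$ be generic, and let $y=\dot y^R\in\mathcal P_\mu\mu^+$ with $\nu=y\cap\mu$ regular uncountable. We may assume that $S\cap\mathcal P_\nu y$ is unbounded, so $\nu>|\mathbb R|$. For $p\in R$ put $y_p=\{\xi:p\Vdash\xi\in\dot y\}$. If $y\ne y_p$ for all $p\in R$, then some $x\in S\cap\mathcal P_\nu y$ meets every $y\setminus y_p$. This is impossible, because some $p\in R$ forces $\check x\subseteq\dot y$. Hence $y\in V$.

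In $V$ there is a function $y^{<\omega}\to\mathcal P_\nu y$ under which no member of $S\cap\mathcal P_\nu y$ is closed. It still witnesses nonstationarity in $V[R]$. ∎

### One block

Assume GCH. Let $E$ be the class of Mahlo cardinals $\mu$ at which $\mathrm{NR}(\mu)$ fails. Call a Mahlo cardinal $\mu$ *active* if $\mu\in E$ or $E\cap\mu$ is unbounded in $\mu$. By (F2) and $(*)$, every $\mu^+$-supercompact $\mu$ lies in $E$. So $E$ is unbounded below every supercompact cardinal.

For supercompact $\kappa$ and an infinite cardinal $\delta<\kappa$, define $\mathbb A(\delta,\kappa)$ as follows. It is $\mathrm{Add}(\delta^+,1)$, followed by the Easton iteration that forces with $\mathbb Q_\delta(\mu,\mu^+)$ at each $\mu\in(\delta,\kappa]$ that is active in the ground model.

**Lemma 6.2.** *Let $\mathbb A=\mathbb A(\delta,\kappa)$.*

(a) *$\mathbb A$ is $\delta^+$-directed closed and $\kappa^+$-c.c., and has size $\kappa^+$. For every regular $\rho$, it factors as a $\rho^+$-c.c. poset of size $\le\rho^+$ followed by a ${\le}\rho$-strategically closed poset. In particular it is mild.*

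(b) *$\mathbb A$ forces $\mathrm{NR}(\mu)$ for every Mahlo $\mu\in(\delta,\kappa]$.*

(c) *If $\mathrm{NR}(\mu)$ holds for all Mahlo $\mu>\kappa$, then $\mathbb A$ forces that $\kappa$ is strongly compact.*

*Proof.* (a) Closure follows from Lemma 3.3. For $\rho\le\delta$, take the first factor to be trivial. For $\rho>\delta$, cut the iteration after stage $\rho$. By GCH the part before stage $\rho$ has size $\le\rho$. Stage $\rho$ is $\rho^+$-c.c. and has size $\le\rho^+$. All later iterands are ${\le}\rho$-strategically closed. Mildness follows by the usual count of nice names.

(b) If $\mu$ is active, the iteration below $\mu$ is mild and $\mu$-c.c. So $\mu$ is still Mahlo at stage $\mu$, and that stage forces $\mathrm{NR}(\mu)$ by Lemma 3.4. If $\mu$ is not active, then $\mathrm{NR}(\mu)$ holds in $V$ and the active cardinals below $\mu$ are bounded in $\mu$. The iteration through stage $\mu$ then has size $<\mu$, and Lemma 6.1 applies. In both cases the later stages add no $\mu^+$-sequences, so they preserve $\mathrm{NR}(\mu)$.

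(c) Write $\mathbb A=\mathbb B*\dot{\mathbb Q}_\delta(\kappa,\kappa^+)$, with generic $G*H$. Apply §4 with $\gamma=\kappa$, so that $\Lambda=\kappa^+$. Let $\theta$ be an arbitrarily large successor cardinal, and choose $W$ to be normal. Then $|s|^M=j_0(\theta)$, and $M$ is closed under $j_0(\theta)$-sequences in $N$.

By elementarity, $N$ satisfies $\mathrm{NR}(\mu)$ for all Mahlo $\mu>\kappa_1$. By closure, $M$ satisfies $\mathrm{NR}(\mu)$ for all Mahlo $\mu\in(\kappa_1,j_0(\theta)]$. So $M$ has no active cardinal in that interval. On the other hand $\kappa$ is active in $M$, since $E^M\cap\kappa=E\cap\kappa$. Thus
$$j(\mathbb B)\cong\mathbb B*\dot{\mathbb Q}_\delta(\kappa,\kappa^+)*\dot{\mathbb R}_0*\dot{\mathbb R}_1,$$
where $\mathbb R_0$ consists of the stages in $(\kappa,\kappa_1]$ and $\mathbb R_1$ is ${\le}j_0(\theta)$-strategically closed.

In $M[G][H]$, the poset $\mathbb R_0$ is ${\le}\kappa^+$-strategically closed and $\kappa_1^+$-c.c., and has size $\le\kappa_1^+$. So it has at most $(\kappa_1^+)^M=j_0(\kappa^+)$ maximal antichains there. This ordinal has cardinality $\kappa^+$ in $V$. By (F5), $M[G][H]$ is closed under $\kappa$-sequences in $V[G][H]$. Meeting these antichains one at a time, while following a winning strategy, we build in $V[G][H]$ an $M[G][H]$-generic $G_0\subseteq\mathbb R_0$.

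Force to add a generic $G_1\subseteq\mathbb R_1$, and lift to $j:V[G]\to M^*=M[G][H][G_0][G_1]$. Condition (L1) holds by the closure of $\mathbb R_0*\dot{\mathbb R}_1$. Every subset of $s$ in $M^*$ lies in $M[G][H][G_0]\subseteq V[G][H]$, which is (L2). The initial factor $\mathrm{Add}(\delta^+,1)$ and (F6) give (L3) with $\eta=\delta^{++}$. Now apply Lemma 4.2. ∎

### Preparation

Start with a proper class $K$ consisting of all the supercompact cardinals. By Menas [M2] we may assume GCH. If $K$ has an inaccessible limit point, cut off the universe at the least one. So we may assume that it has none.

Enumerate $K$ increasingly as $\langle\chi_i:i\in\mathrm{Ord}\rangle$. Put $\delta_0=\omega$, and $\delta_i=\sup_{k<i}\chi_k$ for $i>0$. For limit $i$ the cardinal $\delta_i$ is singular. So every uncountable regular cardinal lies in exactly one interval $(\delta_i,\chi_i]$.

We need a standard variant of Laver's theorem [L]. Compare [A] for a class of cardinals and [AKP] for a GCH-preserving version.

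**Lemma 6.3.** *There is a mild class extension in which each $\chi\in K$ is supercompact and remains so after every mild $\chi^+$-directed closed set forcing.*

*Proof.* Let $\mathbb L_i$ be Laver's preparation for $\chi_i$, started above $\delta_i$. Modify it so that the poset guessed at stage $\alpha$ is used only if it is forced to be mild and $\alpha^+$-directed closed. Iterate the $\mathbb L_i$ with set support. The part before $\mathbb L_i$ has size $\le\delta_i^+$, so it preserves the supercompactness of $\chi_i$.

All initial segments are mild, by induction. Successor steps are immediate. At a limit $\eta$ of nontrivial stages, every sequence of ordinals of length $<\eta$ is added at an earlier stage. The forcing has size $\le\eta$ if $\eta$ is inaccessible, and size $\le\eta^+$ if $\eta$ is singular. So cofinalities are preserved. GCH at a singular $\eta$ follows from $2^\eta=\eta^{\operatorname{cf}\eta}$, and the remaining new instances follow by counting nice names.

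Mildness of a poset is absolute to sufficiently closed ultrapowers. So Laver's proof shows that $\mathbb L_i$ makes $\chi_i$ indestructible under mild $\chi_i^+$-directed closed forcing. Any set-length segment of the later iteration, followed by a poset of this kind, is again of this kind. The remaining tails are arbitrarily closed. Hence ZFC is preserved, and by (F4) so is each degree of supercompactness. ∎

### The product

Let $V$ now be the model of Lemma 6.3. Force with the set-support product of the posets $\mathbb A_i=\mathbb A(\delta_i,\chi_i)^V$. Write $G_i$, $G_{<i}$, $G_{>i}$ and $G_{\geq i}$ for the corresponding parts of the generic $G$.

Let $\rho\in(\delta_i,\chi_i]$ be regular. The product below $i$ has size $\le\delta_i^+\le\rho$, and the product above $i$ is $\chi_i^+$-directed closed. By Lemma 6.2(a) and (F4), all new $\rho$-sequences of ordinals are added by a $\rho^+$-c.c. factor of size $\le\rho^+$. No $\omega$-sequences are added. Hence the product preserves ZFC and is mild. The same holds for the product over any interval of indices.

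Fix $i$. The set-length segments of the product above $i$ are mild and $\chi_i^+$-directed closed, and its tails are increasingly closed. So $\chi_i$ is supercompact in $V[G_{>i}]$. This model has no new $\chi_i$-sequences, so by (F4) it computes $\mathbb A(\delta_i,\chi_i)$ as $\mathbb A_i$. Thus Lemma 6.2 applies to $G_i$ over $V[G_{>i}]$.

*Claim.* For every ordinal $a$, the model $V[G_{\ge a}]$ satisfies $\mathrm{NR}(\mu)$ for all Mahlo $\mu>\delta_a$.

Take $i\ge a$ with $\mu\in(\delta_i,\chi_i]$. By Lemma 6.2(b), $\mathrm{NR}(\mu)$ holds in $V[G_{>i}][G_i]$. The remaining factors have total size $\le\delta_i^+<\mu$, so Lemma 6.1 proves the claim.

Apply the claim with $a=i+1$. It shows that $V[G_{>i}]$ satisfies the hypothesis of Lemma 6.2(c). So $\chi_i$ is strongly compact in $V[G_{>i}][G_i]$. By the Lévy–Solovay theorem it remains so after adding the small generic $G_{<i}$.

Finally apply the claim with $a=0$. By $(*)$, in $V[G]$ no $\mathcal P_\mu\lambda$ with $\mu$ Mahlo and $\lambda>\mu$ is $2$-stationary. Under GCH every weakly Mahlo cardinal is Mahlo. So by (F1), for all other weakly inaccessible $\mu$ the set $\mathcal P_\mu\lambda$ is not even $1$-stationary. ∎

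## 7. Proof of Theorem 4

We use the coding from [ST, Lemma 4.4], both at $\kappa$ and at the reflection point. We may assume $\lambda^{<\kappa}>\lambda$. Choose distinct non-ordinals $\hat z$ for $z\in\mathcal P_\kappa\lambda$, and put $B=\lambda\cup\{\hat z:z\in\mathcal P_\kappa\lambda\}$. Since $|B|=\lambda^{<\kappa}$, it suffices to show that $\mathcal P_\kappa B$ is $2$-stationary. It is $1$-stationary because $\kappa$ is Mahlo, so we need only reflect its strongly stationary subsets.

For $z\in\mathcal P_\kappa\lambda$ and $w\in\mathcal P_\kappa B$, put
$$z^\circ=z\cup\{\hat v:v\subseteq z\},\qquad \sigma(w)=(w\cap\lambda)\cup\bigcup\{v:\hat v\in w\}.$$
Then $w\subseteq\sigma(w)^\circ$. For $x\in\mathcal P_\kappa\lambda$ with $\nu=x\cap\kappa$ inaccessible, put $x^*=x\cup\{\hat z:z\in\mathcal P_\nu x\}$. Then $z\mapsto z^\circ$ maps $\mathcal P_\nu x$ into $\mathcal P_\nu x^*$, and $\sigma$ maps $\mathcal P_\nu x^*$ into $\mathcal P_\nu x$.

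Let $T\subseteq\mathcal P_\kappa B$ be strongly stationary, and put
$$\bar T=\{x\in\mathcal P_\kappa\lambda:x\cap\kappa\text{ is inaccessible and }x^*\in T\}.$$
We show that $\bar T$ is strongly stationary. Given $g:\mathcal P_\kappa\lambda\to\mathcal P_\kappa\lambda$, choose $y\in T$ that is closed under $w\mapsto\sigma(w)^\circ\cup g(w\cap\lambda)$. Put $x=y\cap\lambda$ and $\nu=y\cap\kappa$. If $z\in\mathcal P_\nu x$, then $\hat z\in z^\circ\subseteq y$. Conversely, if $\hat z\in y$, then $z\subseteq\sigma(\{\hat z\})^\circ\in\mathcal P_\nu y$, so $z\in\mathcal P_\nu x$. Thus $y=x^*$, and $x$ is a $g$-closed member of $\bar T$.

Since $\mathcal P_\kappa\lambda$ is $2$-stationary, there is $x$ such that $\mu=x\cap\kappa$ is weakly inaccessible and $\bar T\cap\mathcal P_\mu x$ is $1$-stationary in $\mathcal P_\mu x$. Then $\mu$ is weakly Mahlo and a limit of inaccessibles, so it is Mahlo. By (F1), $\bar T\cap\mathcal P_\mu x$ is strongly stationary.

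Given $h:\mathcal P_\mu x^*\to\mathcal P_\mu x^*$, define $g:\mathcal P_\mu x\to\mathcal P_\mu x$ by
$$g(z)=\bigcup\{\sigma(h(w)):w\subseteq z^\circ\}.$$
Choose a $g$-closed $u\in\bar T\cap\mathcal P_\mu x$, and let $\nu=u\cap\kappa$. Then $u^*\in T\cap\mathcal P_\mu x^*$. For $w\in\mathcal P_\nu u^*$ we have
$$h(w)\subseteq\sigma(h(w))^\circ\subseteq g(\sigma(w))^\circ\in\mathcal P_\nu u^*.$$
So $u^*$ is $h$-closed. Hence $T\cap\mathcal P_\mu x^*$ is $1$-stationary in $\mathcal P_\mu x^*$, and $x^*\cap\kappa=\mu$, as required.

If $\operatorname{cf}\lambda<\kappa$, then $\lambda^+\le\lambda^{<\kappa}$, and the last assertion of the theorem follows from (F3). ∎
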